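\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TW}{\mathbf{TW}}
\newcommand{\TWp}{\mathbf{TW}_{+}}
\newcommand{\TWf}{\mathbf{TW}^{\circ\mathsf{t}}}
\newcommand{\tc}{\mathsf{t}}
\newcommand{\NE}{\textup{\textsf{NEXPTIME}}}
\newcommand{\coNE}{\textup{\textsf{coNEXPTIME}}}
\newcommand{\fact}[2]{#1\,{:}\,#2}
\newcommand{\Bad}{\mathit{Bad}}
\DeclareMathOperator{\hist}{hist}

\begin{document}

\title{Complexity of contraction-free ticket entailment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{03B47, 03G25, 06F99, 68Q17}

\keywords{Relevant logic, Ticket entailment, Complexity, Finite model
  property, Residuated distributive lattice-ordered groupoid}

\begin{abstract}
  We prove that the relevant logic $\TW$ (ticket entailment without
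  contraction) and its positive fragment are \coNE-complete, and that
  their non-theorems have countermodels of exponential size. The same
  holds in the presence of fusion and the truth constant. The lower
  bound applies to every logic between positive $\TW$ and
  $\mathbf{R}$. We also obtain elementary upper bounds for the
  equational theories of bounded residuated distributive
  lattice-ordered groupoids satisfying a terminating set of linear
  inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Contraction-free ticket entailment}, or $\TW$, is the relevant
logic with distributive conjunction and disjunction, a De Morgan
negation, and an implication whose characteristic axioms are
\emph{prefixing} and \emph{suffixing}:
\[
  (A \to B) \to ((C \to A) \to (C \to B)), \qquad
  (A \to B) \to ((B \to C) \to (A \to C)).
\]
In terms of the product $\circ$ of which $\to$ is a residual, these
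axioms say that
\begin{equation} \label{BB}
  (x \circ y) \circ z \leqslant x \circ (y \circ z)
  \quad\text{and}\quad
  (x \circ y) \circ z \leqslant y \circ (x \circ z).
\end{equation}
The positive fragment $\TWp$ was proved decidable by Giambrone
\cite{Gia85} in 1985, and $\TW$ itself by Brady \cite{Bra91} in 1991;
see also Restall \cite{Res98}. These proofs bound the nesting depth of
the sequents needed in a proof search. A direct count of such sequents
gives a tower of exponentials whose height grows with the formula, and
we know of no elementary upper bound in the literature for either
logic. In this article we determine their complexity: both are
\coNE-complete.

The upper bound argument resembles the method by which Shkatov and Van Alten
\cite{SVA19}, following \cite{VA13}, proved that the universal theory
of bounded residuated distributive lattice-ordered groupoids is in
\textsf{EXPTIME}. They restrict prime filters to the finite partial
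algebra determined by a formula, and list the witnesses that a family
of restricted filters must contain in order to be a ternary frame. This
method cannot be applied to $\TW$ as it stands, since it would decide
deducibility from hypotheses, which is undecidable \cite{Urq84}. In
our construction, a point records only that part of a restricted filter
which is needed to refute the given formula, and points with equal
records are kept distinct. The inequalities \eqref{BB} then demand new
witnesses, which in turn demand further ones. Our main step is to show
that each witness depends on only polynomially many earlier ones. This
gives countermodels with $2^{O(n^3 \log n)}$ points for non-theorems of
length $n$.

The lower bound is by reduction from a tiling problem and, as in
\cite{SVA19}, uses pairs of variables in place of Boolean negation. No
global hypotheses are available to us, however. We use instead the fact
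that \eqref{BB} rearranges a single long product in exponentially many
ways. One product stores a tile for every cell of an exponential grid,
and a second one inspects every pair of cells. Storing a tiling in the
leaves of a tree and then comparing pairs of leaves is a familiar plan
in description logic; see Lutz \cite{Lut08}.

We also consider classes of residuated groupoids defined by other
inequalities that rearrange products. The upper bound argument applies
whenever these inequalities, read as rewriting rules, terminate.

The logic $\TW$ arises from the system $\mathbf{T}$ of ticket
entailment of Anderson and Belnap \cite{AB75} by dropping contraction
and reductio. Its implicational fragment is the subject of the P--W
problem, solved by Martin and Meyer \cite{MM82}. For background on
relevant logics, see \cite{RPMB82} and \cite{Res00}.

Several results on neighbouring logics put ours in context. With
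contraction, the logics $\mathbf{T}$, $\mathbf{E}$ and $\mathbf{R}$ are
undecidable \cite{Urq84}; further undecidability results for relevant
and bunched logics are in \cite{Knu26} and \cite{GJKR26}. The
implication-conjunction fragments of $\mathbf{T}$, $\mathbf{E}$ and
$\mathbf{R}$ have no primitive recursive decision procedure
\cite{Urq99}, and the implicational fragment of $\mathbf{R}$ is
\textsf{2-EXPTIME}-complete \cite{Sch16}. Without contraction, the
distributive full Lambek calculus has the finite model property
\cite{Koz09}, and the consistent extensions of the full Lambek calculus
with the disjunction property are \textsf{PSPACE}-hard \cite{HT11}.
Both results assume an associative product and so do not cover $\TW$.
Semantic decision procedures for a range of weak relevant logics are
given in \cite{Fin74} and \cite{Bra03}.

\section{Contraction-free ticket entailment} \label{sec:logic}

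This section recalls the logics and their relational semantics. None of
the material in it is new.

Formulas are built from variables and a constant $\tc$ by means of
$\neg$, $\wedge$, $\vee$, $\to$ and $\circ$. A formula is
\emph{positive} if it is built from variables by $\wedge$, $\vee$ and
$\to$ alone. The \emph{length} $|A|$ of a formula counts all symbols,
including brackets. Thus variables and constants have length $1$,
$|\neg A| = |A| + 1$, and $|A \star B| = |A| + |B| + 3$ for each binary
connective $\star$. When brackets are omitted, $\to$ binds most weakly.

The logic $\TWp$, in the positive language, has modus ponens and
adjunction as rules. Its axioms are prefixing, suffixing and
\begin{gather*}
  A \to A, \quad A \wedge B \to A, \quad A \wedge B \to B, \quad
  A \to A \vee B, \quad B \to A \vee B, \\
  (A \to B) \wedge (A \to C) \to (A \to B \wedge C), \\
  (A \to C) \wedge (B \to C) \to (A \vee B \to C), \\
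  A \wedge (B \vee C) \to (A \wedge B) \vee (A \wedge C).
\end{gather*}
The logic $\TW$ adds $\neg$, with the axioms $\neg\neg A \to A$ and
$(A \to \neg B) \to (B \to \neg A)$. The logic $\TWf$ further adds
$\circ$ and $\tc$, with rules making $A \circ B \to C$ interderivable
with $A \to (B \to C)$, and $A$ with $\tc \to A$.

The algebraic models of $\TWf$, which we call \emph{$\TW$-algebras},
are the distributive lattices with an order-reversing involution $\neg$
and operations $\circ$, $\to$, $\tc$ that satisfy \eqref{BB},
$\tc \circ x = x$, $x \to \neg y = y \to \neg x$ and
\[
  x \circ y \leqslant z \iff x \leqslant y \to z.
\]
By the Lindenbaum construction, $A$ is a theorem iff $\tc \leqslant A$
holds in all $\TW$-algebras, and $A \leqslant B$ holds in all
$\TW$-algebras iff $A \to B$ is a theorem. Hence the logic and the
equational theory have the same complexity.

Given a ternary relation $R$ on a set $W$ and $X, Y \subseteq W$, put
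\[
  XY = \{ z \in W \mid Rxyz \text{ for some } x \in X,\ y \in Y \}.
\]
This product distributes over arbitrary unions. We write $x$ for
$\{x\}$ in products. A \emph{$\TWp$-frame} is a structure
$\langle W, \leqslant, O, R \rangle$, where $\leqslant$ is a preorder
on $W$, the set $O \subseteq W$ is upward closed, and
\begin{itemize}
\item[(F1)] if $Rxyz$, $x' \leqslant x$, $y' \leqslant y$ and
  $z \leqslant z'$, then $Rx'y'z'$;
\item[(F2)] $x \leqslant y$ iff $Roxy$ for some $o \in O$;
\item[(F3)] $(xy)z \subseteq x(yz)$;
\item[(F4)] $(xy)z \subseteq y(xz)$.
\end{itemize}
A \emph{$\TW$-frame} has, in addition, a unary operation $^*$ such that
\begin{itemize}
\item[(F5)] $x^{**} = x$, and $Rxyz$ implies $Rxz^*y^*$.
\end{itemize}
In the presence of (F5), condition (F4) follows from (F3). Indeed, if
$Rabx$ and $Rxcd$, then $Rxd^*c^*$, so (F3) gives $y$ with $Rbd^*y$ and
$Rayc^*$, whence $Racy^*$ and $Rby^*d$.

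A \emph{model} is a frame with a valuation $V$ assigning an upward
closed set to each variable. We put $x \models p$ iff $x \in V(p)$,
evaluate $\wedge$ and $\vee$ pointwise, and put
\begin{itemize}
\item $x \models \tc$ iff $x \in O$;
\item $x \models \neg A$ iff $x^* \not\models A$;
\item $x \models A \to B$ iff $z \models B$ whenever $Rxyz$ and
  $y \models A$;
\item $z \models A \circ B$ iff $Rxyz$ for some $x \models A$ and
  $y \models B$.
\end{itemize}
Satisfaction is \emph{persistent}: if $x \models A$ and
$x \leqslant y$, then $y \models A$. A formula is \emph{valid} in a
model if it is satisfied at all points of $O$, and \emph{fails} in the
model otherwise. The following theorem is proved by taking the prime
filters of the Lindenbaum algebra as points.

\begin{theorem}[{\cite[Chapters 4 and 5]{RPMB82}}] \label{completeness}
  A positive formula is a theorem of $\TWp$ iff it is valid in all
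  $\TWp$-models. A formula in the language of $\TW$, or of $\TWf$, is a
  theorem of that logic iff it is valid in all $\TW$-models.
\end{theorem}

Conservativity results of the next kind go back to Meyer \cite{Mey73}.

\begin{lemma} \label{conservative}
  The logics $\TWp$, $\TW$ and $\TWf$ have the same positive theorems.
\end{lemma}

\begin{proof}
  It suffices to extend a given $\TWp$-model to a $\TW$-model in which
  the same positive formulas are valid. Add a disjoint copy $W^*$ of
  $W$ with the reverse preorder, and let $^*$ exchange the two copies.
  Keep $O$ unchanged, add the triple $(x, z^*, y^*)$ whenever $Rxyz$,
  and make all variables true throughout $W^*$.

  Conditions (F1), (F2) and (F5) are immediate. For (F3), let $(a,b,x)$
  and $(x,c,d)$ be triples of the extended relation. Then $x \in W$, so
  the first triple is old. If the second is old too, apply the original
  (F3). Otherwise $Rxd^*c^*$, and the original (F4) gives $y$ with
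  $Rad^*y$ and $Rbyc^*$. Then $(b,c,y^*)$ and $(a,y^*,d)$ are new
  triples, as required.

  No triple begins in $W^*$, so all positive formulas hold throughout
  $W^*$. Every new triple ends in $W^*$, so, by induction, the
  satisfaction of positive formulas at points of $W$ is unchanged.
\end{proof}

\section{Partial models} \label{sec:partial}

We now describe the data from which a countermodel can be built. Fix a
formula $\varphi$, and let $\Phi$ consist of $\tc$, the subformulas of
$\varphi$ and their negations.

Let $P$ be a set of \emph{points} with an involution $^*$ that has no
fixed points. A \emph{fact} over $P$ is an expression of one of two
kinds:
\begin{itemize}
\item a \emph{unary} fact $\fact{x}{A}$, where $x \in P$ and
  $A \in \Phi$, read as $x \models A$;
\item a \emph{ternary} fact $[x; y, z]$, where $x, y, z \in P$, read as
  $Rxyz^*$.
\end{itemize}
In accordance with (F5), we identify $[x;y,z]$ with $[x;z,y]$. A set of
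facts \emph{refutes} $A$ if it contains $\fact{r}{\tc}$ and
$\fact{r^*}{\neg A}$ for some point $r$.

A set $\Gamma$ of facts is a \emph{partial model} if it satisfies the
conditions below, in which a fact stands for the statement that it
belongs to $\Gamma$.
\begin{itemize}
\item[(C)] There are no $x$ and $A$ with both $\fact{x}{A}$ and
  $\fact{x^*}{\neg A}$.
\item[(S1)] If $\fact{x}{\neg\neg A}$, then $\fact{x}{A}$. \\
  If $\fact{x}{A \wedge B}$, then $\fact{x}{A}$ and $\fact{x}{B}$. \\
  If $\fact{x}{A \vee B}$, then $\fact{x}{A}$ or $\fact{x}{B}$. \\
  If $\fact{x}{\neg(A \wedge B)}$, then $\fact{x}{\neg A}$ or
  $\fact{x}{\neg B}$. \\
  If $\fact{x}{\neg(A \vee B)}$, then $\fact{x}{\neg A}$ and
  $\fact{x}{\neg B}$.
\item[(S2)] If $\fact{x}{\neg(A \circ B)}$, then $\fact{x}{\neg B}$ or
  $\Gamma$ refutes $A$.
\item[(S3)] If $[x;y,z]$ and $\fact{x}{A \to B}$, then
  $\fact{y^*}{\neg A}$ or $\fact{z^*}{B}$.
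\item[(S4)] If $[x;y,z]$ and $\fact{z}{\neg(A \circ B)}$, then
  $\fact{x^*}{\neg A}$ or $\fact{y^*}{\neg B}$.
\item[(S5)] If $[x;y,z]$, $\fact{x}{\tc}$ and $\fact{y}{A}$, then
  $\fact{z^*}{A}$.
\item[(M1)] If $\fact{x}{\neg(A \to B)}$, then there are $y, z$ with
  $[x^*;y,z]$, $\fact{y}{A}$ and $\fact{z}{\neg B}$.
\item[(M2)] If $\fact{z}{A \circ B}$, then there are $x, y$ with
  $[x;y,z^*]$, $\fact{x}{A}$ and $\fact{y}{B}$.
\item[(M3)] If $[a;b,x^*]$ and $[x;c,d]$, then there is $y$ with
  $[b;c,y^*]$ and $[a;y,d]$.
\end{itemize}
Condition (S1) is a one-sided form of the definition of a prime filter
of a partial algebra, and (M1) and (M2) correspond to the witness
conditions of \cite[Theorem~4.1]{SVA19}. Condition (M3) expresses (F3).
Note that $\Gamma$ need not decide every formula of $\Phi$ at every
point.

\begin{theorem} \label{partial thm}
  If a partial model over $P$ refutes $\varphi$, then $\varphi$ fails
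  in a $\TW$-model with $|P| + 2$ points.
\end{theorem}

\begin{proof}
  Let $\Gamma$ be such a partial model and let
  $O_\Gamma = \{ x \mid \fact{x}{\tc} \in \Gamma \}$. Write
  $x \prec y$ if $[o;x,y^*] \in \Gamma$ for some $o \in O_\Gamma$. Then
  $x \prec y$ iff $y^* \prec x^*$. Let $W = P \cup \{\iota, \iota^*\}$,
  where $\iota$ and $\iota^*$ are new points exchanged by $^*$. Let
  $\leqslant$ be the least preorder on $W$ that contains $\prec$ and
  the pairs $(\iota, o)$ and $(o^*, \iota^*)$ for $o \in O_\Gamma$.

  The operation $^*$ reverses $\leqslant$. No other point lies below
  $\iota$ or above $\iota^*$, so on $P$ the relation $\leqslant$ is the
  reflexive and transitive closure of $\prec$. By (S5),
  \begin{equation} \label{her}
    \text{if } x, y \in P,\ x \leqslant y \text{ and }
    \fact{x}{A} \in \Gamma, \text{ then } \fact{y}{A} \in \Gamma.
  \end{equation}
  Hence the sets $O = O_\Gamma \cup \{\iota, \iota^*\}$ and
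  $V(p) = \{ x \mid \fact{x}{p} \in \Gamma \} \cup \{\iota^*\}$ are
  upward closed.

  Let $R_0$ consist of the triples $(x,y,z)$ with
  $[x;y,z^*] \in \Gamma$ and the triples $(\iota,y,y)$ with $y \in W$.
  No triple of $R_0$ begins with $\iota^*$, and
  \begin{equation} \label{unit}
    \text{if } R_0oyz \text{ and } o \in O, \text{ then } y \leqslant z.
  \end{equation}
  Put $Rxyz$ iff $R_0x'y'z'$ for some $x' \geqslant x$,
  $y' \geqslant y$ and $z' \leqslant z$.

  We check the frame conditions. Condition (F1) holds by definition.
  Condition (F5) holds because it holds for $R_0$ and $^*$ reverses
  $\leqslant$. If $x \leqslant y$, then $R\iota xy$; the other half of
  (F2) follows from \eqref{unit}, as $O$ is upward closed. For (F3), we
  first show that
  \begin{equation} \label{lower}
    \text{if } x \leqslant x' \text{ and } R_0x'cd, \text{ then }
    R_0xcd' \text{ for some } d' \leqslant d.
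  \end{equation}
  This is trivial if $x = x'$. If $x = \iota$, then $x' \in O$, and by
  \eqref{unit} we can take $d' = c$. In the remaining case
  $x, x' \in P$, and by induction we may assume that $x \prec x'$, that
  is, $R_0oxx'$ with $o \in O_\Gamma$. Then (M3) gives $d'$ with
  $R_0xcd'$ and $R_0od'd$, so $d' \leqslant d$. This proves
  \eqref{lower}.

  Now suppose that $Rabx$ and $Rxcd$. By the definition of $R$ and
  \eqref{lower}, there are $a' \geqslant a$, $b' \geqslant b$,
  $c' \geqslant c$, $d' \leqslant d$ and $x'$ with $R_0a'b'x'$ and
  $R_0x'c'd'$. If $a' \in P$, both triples come from $\Gamma$, and (M3)
  gives $y$ with $R_0b'c'y$ and $R_0a'yd'$. If $a' = \iota$, then
  $b' = x'$, and $y = d'$ has the same properties. In either case
  $Rbcy$ and $Rayd$. Thus (F3), and with it (F4), holds.

  It remains to show that $\fact{x}{C} \in \Gamma$ implies
  $x \models C$. This suffices, since $\Gamma$ refutes $\varphi$. We
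  use induction on $|C|$. If $C$ is a variable or $\tc$, the claim
  holds by definition, and for their negations it follows from (C). The
  formulas listed in (S1), (M1) and (M2) are dealt with by those
  conditions and the induction hypothesis. Two cases are left.

  Let $\fact{x}{A \to B} \in \Gamma$, $Rxyz$ and $y \models A$. Choose
  $x' \geqslant x$, $y' \geqslant y$ and $z' \leqslant z$ with
  $R_0x'y'z'$. Then $x' \in P$, so $\Gamma$ contains $[x';y',z'^*]$
  and, by \eqref{her}, $\fact{x'}{A \to B}$. By (S3) and the induction
  hypothesis, $y' \not\models A$ or $z' \models B$. Persistence rules
  out the first alternative and turns the second into $z \models B$.

  Finally, let $\fact{z}{\neg(A \circ B)} \in \Gamma$ and suppose that
  $z^* \models A \circ B$. By persistence, there are $x \models A$,
  $y \models B$ and $u \leqslant z^*$ with $R_0xyu$. If $x \in P$, then
  $\Gamma$ contains $[x;y,u^*]$ and, by \eqref{her},
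  $\fact{u^*}{\neg(A \circ B)}$. By (S4) and the induction hypothesis,
  $x \not\models A$ or $y \not\models B$, a contradiction. If
  $x = \iota$, then $y = u$, so $z^* \models B$ and hence
  $\fact{z}{\neg B} \notin \Gamma$. By (S2) and the induction
  hypothesis, $r \not\models A$ for some $r \in O_\Gamma$. This is
  impossible, since $\iota \models A$ and $\iota \leqslant r$.
\end{proof}

\section{Complexity of $\TW$: Upper bound} \label{sec:upper}

We now show that every non-theorem is refuted by a partial model of
exponential size. The partial model is produced by a tableau-style
saturation, guided by an arbitrary countermodel. The work lies in
bounding the length of this process.

Suppose that $\varphi$ fails in a $\TW$-model $\mathfrak{M}$, and let
$n = |\varphi| + 2$. We maintain a finite set $\Gamma$ of facts and a
map $\pi$ from its points to $\mathfrak{M}$, commuting with $^*$, under
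which all facts of $\Gamma$ are true. Points are always introduced in
pairs $x, x^*$. Since the facts are true under $\pi$, condition (C)
holds at all times.

To begin, for each subformula $A$ of $\varphi$ that fails in
$\mathfrak{M}$, take a new point $r_A$ and let $\pi(r_A)$ be a point of
$O$ at which $A$ is not satisfied. The facts $\fact{r_A}{\tc}$ and
$\fact{r_A^*}{\neg A}$ are the \emph{initial} facts. They refute
$\varphi$.

As long as some instance of (S1)--(S5) or (M1)--(M3) is violated, we
choose one and perform a \emph{step}. The facts in the hypothesis of
the instance are the \emph{premises} of the step. The step adds to
$\Gamma$ its \emph{conclusions}, which are chosen as follows.
\begin{itemize}
\item For (S1), (S3), (S4) and (S5), we take the required facts,
  choosing, where there are alternatives, one that is true under $\pi$.
  This is possible by the definition of satisfaction and, for (S5), by
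  (F2) and persistence.
\item For (S2), we take $\fact{x}{\neg B}$. This fact is true. Indeed,
  $\Gamma$ does not refute $A$, so $A$ is valid in $\mathfrak{M}$. By
  (F2), $R\,o\,\pi(x)^*\,\pi(x)^*$ for some $o \in O$. As $o \models A$
  and $\pi(x)^* \not\models A \circ B$, we get
  $\pi(x)^* \not\models B$.
\item For (M1), (M2) and (M3), we take the required facts, using a
  separate \emph{fresh} pair of points for each existential quantifier.
  We extend $\pi$ so that these facts are true, by the definition of
  satisfaction or by (F3).
\end{itemize}
A step \emph{creates} those of its conclusions that were not yet in
$\Gamma$. Every step creates a fact. Once an instance has been treated
it remains satisfied, so no instance is treated twice.

The \emph{history} of a fact is the set of steps on which it depends.
Formally, $\hist(F) = \varnothing$ if $F$ is initial; if $F$ is created
by the step $e$, then $\hist(F)$ is the union of $\{e\}$ and the
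histories of the premises of $e$. Since a step can have several
premises, a bound on the depth of a history would not give a useful
bound on its size. We therefore follow all the dependencies at once, by
assembling facts into trees.

A ternary fact $[x;y,z]$ has three \emph{ports}, carrying the points
$x$, $y$ and $z$; the first is its \emph{principal} port. A unary fact
$\fact{x}{A}$ has one port, carrying $x^*$. A \emph{fact tree} is a
finite nonempty unrooted tree such that
\begin{itemize}
\item each node is labelled by a fact of $\Gamma$, repetitions being
  allowed;
\item each edge joins a port of one node to a port of another, and the
  two ports carry $u$ and $u^*$ for some point $u$;
\item each port of each node is used by at most one edge.
\end{itemize}
Unused ports are \emph{free}. We write $\hist(S)$ for the union of the
histories of the facts in a fact tree $S$.

The \emph{weight} of $S$ is the number of its ternary nodes plus the
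sum of the lengths of the formulas at its unary nodes. The \emph{rank}
of a ternary node is the number of ternary nodes in the branch attached
to its principal port; it is $0$ if that port is free. The rank of $S$
is the sum of the ranks of its ternary nodes. The weight plays the role
of the degree of a sequent in \cite{Gia85}, and the rank is an unrooted
version of the usual termination measure for rotations of binary trees.
We order the pairs $\mu(S) = (\text{weight}, \text{rank})$
lexicographically.

\begin{lemma} \label{undo}
  Let $S$ be a fact tree containing a non-initial fact, and let $e$ be
  the latest step that created a fact of $S$. There is a fact tree
  $S'$, all of whose facts were present before $e$, such that
  $\hist(S) \subseteq \hist(S') \cup \{e\}$ and $\mu(S) < \mu(S')$.
\end{lemma}

\begin{proof}
  Call a node of $S$ \emph{new} if its fact was created by $e$, and
  \emph{old} otherwise. The facts at old nodes were present before $e$.
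  In each of the cases below, $S'$ consists of the old nodes together
  with one or more copies of each premise of $e$. So only the claim
  about $\mu$ needs checking.

  Suppose that $e$ treats (S1) or (S2). Relabel every new node by the
  premise of $e$. The port carries the same point as before and the
  formula becomes longer, so the weight increases.

  Suppose that $e$ treats (S3), (S4) or (S5). It has one conclusion.
  Attach the unary premises of $e$ to its ternary premise $[x;y,z]$: at
  the port $x$ for (S3), at $z$ for (S4), and at $x$ and $y$ for (S5).
  The resulting fact tree has a free port carrying the same point as
  the port of the conclusion, namely $y$ or $z$ for (S3), $x$ or $y$
  for (S4), and $z$ for (S5). Replace every new node by a copy of this
  tree, moving the edge at the node, if there is one, to that free
  port. The tree contains a ternary node and a formula at least as long
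  as that of the conclusion, so the weight increases.

  Suppose, lastly, that $e$ treats (M1), (M2) or (M3). Let $U$ be the
  fact tree obtained by joining the conclusions of $e$ along the fresh
  points. Let $U'$ be the fact tree formed by the premises: a single
  node for (M1) and (M2), and the nodes $[a;b,x^*]$ and $[x;c,d]$
  joined along $x^*, x$ for (M3). The free ports of $U$ and $U'$
  correspond to each other and carry the same points, namely $x^*$ for
  (M1), $z^*$ for (M2), and $a,b,c,d$ for (M3).

  The fresh points of $e$ do not occur at old nodes, and each of them
  occurs at exactly one port of $U$. Hence a port of $S$ that carries a
  fresh point is either free or joined, just as in $U$, to a node
  labelled by the neighbouring fact of $U$. The edges along fresh
  points therefore partition the new nodes into copies of subtrees of
  $U$. Each such copy can be completed to a copy of $U$ by attaching
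  the missing nodes at free ports. Do this; if any node is attached,
  the weight increases. Then replace the copies of $U$, which are
  disjoint, one at a time by copies of $U'$, moving edges to the
  corresponding ports. It remains to see that each replacement
  increases $\mu$.

  For (M1), the weights of $U$ and $U'$ are $|A| + |B| + 2$ and
  $|A| + |B| + 4$. For (M2), they are $|A| + |B| + 1$ and
  $|A| + |B| + 3$. For (M3), the weight is unchanged. Let $\alpha$ and
  $\beta$ be the numbers of ternary nodes in the branches attached at
  the ports $a$ and $b$. The nodes $[a;y,d]$ and $[b;c,y^*]$ of $U$
  have ranks $\alpha$ and $\beta$. The nodes $[a;b,x^*]$ and $[x;c,d]$
  that replace them have ranks $\alpha$ and $\alpha + \beta + 1$. Seen
  from any other node, the replacement takes place inside a single
  branch and preserves the number of ternary nodes in it, so the rank
  of that node does not change. Thus the rank of the tree increases.
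\end{proof}

\begin{lemma} \label{history}
  At every stage, each fact of $\Gamma$ has fewer than $n^3$ steps in
  its history.
\end{lemma}

\begin{proof}
  Let $S_0$ be the one-node tree labelled by the given fact. Applying
  Lemma~\ref{undo} repeatedly, we obtain trees $S_0, \dots, S_l$, where
  $S_l$ contains only initial facts; the sequence is finite because the
  steps undone are successively earlier. Then $|\hist(S_0)| \leqslant l$.

  Initial facts are unary, so $S_l$ is a single node or a pair
  $\fact{r_A}{\tc}$, $\fact{r_A^*}{\neg A}$. Its weight is at most $n$.
  Weights do not decrease along the sequence, so every $S_i$ has weight
  between $1$ and $n$, and hence rank less than $n^2$. The pairs
  $\mu(S_i)$ are distinct, so $l + 1 \leqslant n^3$.
\end{proof}

We can now count the facts. To describe a fact $F$, list the steps of
$\hist(F)$ in the order in which they were performed. For each step,
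record the clause that it treats and a pointer to each of its at most
three premises. A pointer is either the name of one of the at most $2n$
initial facts, or the position of an earlier entry together with the
number of one of its at most three conclusions. For a ternary premise,
one more bit records the order in which its last two arguments are
read. End the description with a pointer to $F$.

No instance is treated twice. So, by induction along the list, each
entry determines a unique step of the construction, and the description
determines $F$. By Lemma~\ref{history}, the description has
$O(n^3 \log n)$ bits. Hence $\Gamma$ never contains more than
$2^{O(n^3 \log n)}$ facts. As every step creates a fact, the
construction stops, and its result is a partial model that refutes
$\varphi$. Of each pair of points $x, x^*$, at least one occurs in a
fact. Theorems~\ref{completeness} and~\ref{partial thm} now give the
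following.

\begin{theorem} \label{small model}
  Every non-theorem of $\TWf$ of length $n$ fails in a $\TW$-model with
  $2^{O(n^3 \log n)}$ points.
\end{theorem}

To recognize a non-theorem, we guess such a model, check (F1)--(F5) and
the requirements on $\leqslant$, $O$ and $V$, and evaluate the formula.
This takes time polynomial in $n$ and the number of points. By
Theorem~\ref{completeness} and Lemma~\ref{conservative}, the same
algorithm serves for $\TW$ and $\TWp$.

\begin{corollary} \label{upper bound}
  The logics $\TWp$, $\TW$ and $\TWf$ are in \coNE.
\end{corollary}

\section{Complexity of $\TW$: Lower bound} \label{sec:lower}

In this section we reduce a \NE-complete tiling problem to the
complement of $\TWp$.

An instance $T$ of the \emph{exponential square tiling problem}
consists of a finite nonempty set $D$ of tiles, relations
$D_h, D_v \subseteq D^2$, and a sequence $d_0, \dots, d_{k-1}$ of
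tiles, where $k \geqslant 1$. A \emph{tiling} for $T$ is a map
$\tau \colon \{0, \dots, 2^k - 1\}^2 \to D$ such that
$\tau(i,0) = d_i$ for $i < k$, the tiles of horizontally adjacent cells
are related by $D_h$, and those of vertically adjacent cells are
related by $D_v$. Deciding whether a tiling exists is \NE-complete
under polynomial-time reductions; see, e.g., \cite{vEB97}.

Let $m = 2k$, and identify cells with strings in $\{0,1\}^m$ by writing
their co-ordinates in binary. A pair of cells $\sigma^1, \sigma^2$ is
then a string $\rho = \sigma^1\sigma^2 \in \{0,1\}^{2m}$. Below,
$\varepsilon$ ranges over $\{0,1\}$, $l$ over $\{1,2\}$, and $d$ over
$D$. We use the following variables:
\begin{itemize}
\item $u_0, \dots, u_m$, to count down while the bits of a cell are
  chosen;
\item $s_0, \dots, s_{2m}$, to count down while the bits of a pair
  $\rho$ are chosen;
\item $y_j^\varepsilon$, for $1 \leqslant j \leqslant 2m$, to say that
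  $\rho_j = \varepsilon$;
\item $e^l_0, \dots, e^l_m$, to compare a cell with $\sigma^l$, bit by
  bit;
\item $p_d$, to say that the cell being compared carries the tile $d$;
\item $r^l_d$, to report that $\sigma^l$ carries the tile $d$;
\item $q$, to signal an error.
\end{itemize}

For $d, d' \in D$, call a pair $\sigma^1\sigma^2$ a
\emph{$(d,d')$-violation} if one of the following holds:
\begin{itemize}
\item $\sigma^2$ is the right neighbour of $\sigma^1$ and
  $(d,d') \notin D_h$;
\item $\sigma^2$ is the upper neighbour of $\sigma^1$ and
  $(d,d') \notin D_v$;
\item $\sigma^1$ is a cell $(i,0)$ with $i < k$ and $d \neq d_i$.
\end{itemize}
A map $\tau$ is a tiling iff no pair $\sigma^1\sigma^2$ is a
$(\tau(\sigma^1), \tau(\sigma^2))$-violation. Equality and successor of
$k$-bit numbers are expressed by Boolean formulas of size $O(k^2)$.
Writing $y^1_j$ and $y^0_j$ for positive and negative literals, we can
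therefore construct in polynomial time a formula $\theta_{d,d'}$, built
from the $y^\varepsilon_j$ by $\wedge$ and $\vee$, with the following
property: when exactly the variables $y_j^{\rho_j}$ are true,
$\theta_{d,d'}$ is true iff $\rho$ is a $(d,d')$-violation. We include
each $y_j^0 \wedge y_j^1$ as a disjunct of $\theta_{d,d'}$, which does
not affect this property. Let
\begin{gather*}
  \Bad = \bigvee_{d,d'} (r^1_d \wedge r^2_{d'} \wedge \theta_{d,d'}), \\
  K_y = \bigwedge_{j,\varepsilon} (y_j^\varepsilon \to y_j^\varepsilon),
  \qquad
  K_r = \bigwedge_{l,d} (r^l_d \to r^l_d).
\end{gather*}
Multiplication on the left by a point satisfying $K_y$ preserves the
truth of each $y_j^\varepsilon$, and similarly for $K_r$.

Let $\Lambda$ be the set of the \emph{letters} $a$, $b$, $c$, $f$, $w$,
$g_i^\varepsilon$ ($1 \leqslant i \leqslant m$) and $h_j^\varepsilon$
($1 \leqslant j \leqslant 2m$). We assign a formula $A(\lambda)$ to
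each letter $\lambda$.

\noindent
The letters $c$ and $g_i^\varepsilon$ spell out a cell and compare it
with the cells of a pair:
\begin{align*}
  A(c) &= u_m \wedge (s_0 \to e^1_m \wedge e^2_m) \wedge K_y, \\
  A(g_i^\varepsilon) &= (u_i \to u_{i-1}) \wedge
     (e^1_i \wedge y_i^\varepsilon \to e^1_{i-1}) \wedge
     (e^2_i \wedge y_{m+i}^\varepsilon \to e^2_{i-1}) \wedge
     K_y \wedge K_r.
\end{align*}
The letter $a$ chooses a tile for a cell, and $b$ reports it after a
successful comparison:
\begin{align*}
  A(a) &= \Bigl(u_0 \to \bigvee_d (s_0 \to p_d)\Bigr) \wedge
     (e^1_0 \to e^1_0) \wedge (e^2_0 \to e^2_0) \wedge K_y, \\
  A(b) &= \bigwedge_{l,d} (e^l_0 \wedge p_d \to r^l_d) \wedge K_y.
\end{align*}
The letters $w$ and $h_j^\varepsilon$ spell out a pair of cells, and
$f$ detects violations:
\begin{align*}
  A(w) &= s_{2m}, \\
  A(h_j^\varepsilon) &= (s_j \to s_{j-1} \wedge y_j^\varepsilon)
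     \wedge (q \to q) \wedge K_y, \\
  A(f) &= \Bad \to q.
\end{align*}
Let $\mathbf{g}$ be the sequence $g_1^0, g_1^1, \dots, g_m^0, g_m^1$,
let $\mathbf{h}$ be $h_1^0, h_1^1, \dots, h_{2m}^0, h_{2m}^1$, and let
$\lambda_1, \dots, \lambda_N$ be the sequence
$a, b, \mathbf{g}, c, f, \mathbf{h}, w$. Finally, put
\[
  \varphi_T = A(\lambda_1) \to (A(\lambda_2) \to \cdots \to
  (A(\lambda_N) \to q) \cdots).
\]
This formula is positive and can be computed from $T$ in polynomial
time.

To analyse it, we need notation for iterated products. For a set $X$ of
points of a frame and a sequence $\mathbf{v} = v_1, \dots, v_r$ of
points, let
\[
  X\langle\mathbf{v}\rangle = (\cdots((Xv_1)v_2)\cdots)v_r, \qquad
  \mathbf{v}[X] = v_1(v_2(\cdots(v_rX)\cdots)).
\]
Both sets equal $X$ if $\mathbf{v}$ is empty.

\begin{lemma} \label{shuffle}
  Assume \textup{(F3)} and \textup{(F4)}. Let $\mathbf{v}'$ be a
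  subsequence of $\mathbf{v}$, and let $\mathbf{v}''$ list the
  remaining entries of $\mathbf{v}$ in reverse order. Then, for all
  sets $X$ and $Y$,
  \begin{itemize}
  \item[(i)] $(X\langle\mathbf{v}\rangle)\,Y \subseteq
    \mathbf{v}''[\,X\,(\mathbf{v}'[Y])\,]$;
  \item[(ii)] $(\mathbf{v}[X])\,Y \subseteq \mathbf{v}[XY]$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Part (ii) follows by repeated use of (F3). We prove (i) by induction
  on the length of $\mathbf{v}$, the empty case being trivial. Write
  $X\langle\mathbf{v}\rangle = Zv_r$, where
  $Z = X\langle v_1, \dots, v_{r-1}\rangle$. If the entry $v_r$ belongs
  to $\mathbf{v}'$, use $(Zv_r)Y \subseteq Z(v_rY)$ and apply the
  induction hypothesis with $v_rY$ in place of $Y$. Otherwise, use
  $(Zv_r)Y \subseteq v_r(ZY)$ and apply the induction hypothesis to
  $ZY$.
\end{proof}

\begin{lemma} \label{soundness}
  If $\varphi_T$ fails in a $\TWp$-model, then $T$ has a tiling and the
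  model has at least $2^{2m}$ points.
\end{lemma}

\begin{proof}
  Write $\varphi_T$ as $A(a) \to \psi$. By (F2) and persistence, some
  point satisfies $A(a)$ but not $\psi$. Unfolding the failure of
  $\psi$, we find for each letter $\lambda$ a point satisfying
  $A(\lambda)$, which we also denote by $\lambda$, and points $\delta$
  and $z$ such that
  \[
    \delta \in ((ab)\langle\mathbf{g}\rangle)\,c, \qquad
    z \in ((\delta f)\langle\mathbf{h}\rangle)\,w, \qquad
    z \not\models q.
  \]

  We first read off a tile for each cell $\sigma$. Let
  $\mathbf{g}_\sigma$ be the subsequence
  $g_1^{\sigma_1}, \dots, g_m^{\sigma_m}$ of $\mathbf{g}$, and let
  $\bar{\mathbf{g}}_\sigma$ list the other entries in reverse order. By
  Lemma~\ref{shuffle}(i) and (F4),
  \[
    \delta \in \bar{\mathbf{g}}_\sigma[\,(ab)(\mathbf{g}_\sigma[c])\,]
    \subseteq \bar{\mathbf{g}}_\sigma[\,b(a(\mathbf{g}_\sigma[c]))\,].
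  \]
  So we can fix a point $x_\sigma$ with
  \begin{equation} \label{cell}
    x_\sigma \in a(\mathbf{g}_\sigma[c])
    \quad\text{and}\quad
    \delta \in \bar{\mathbf{g}}_\sigma[b\,x_\sigma].
  \end{equation}
  Since $c \models u_m$ and $g_i^{\sigma_i} \models u_i \to u_{i-1}$,
  all points of $\mathbf{g}_\sigma[c]$ satisfy $u_0$. By $A(a)$, we can
  choose a tile $\tau(\sigma)$ such that
  $x_\sigma \models s_0 \to p_{\tau(\sigma)}$.

  To see that $\tau$ is a tiling, consider a pair
  $\rho = \sigma^1\sigma^2$. Define $\mathbf{h}_\rho$ and
  $\bar{\mathbf{h}}_\rho$ from $\mathbf{h}$ in the same way as above.
  By Lemma~\ref{shuffle}(i) and (F4),
  $z \in \bar{\mathbf{h}}_\rho[\,f(\delta(\mathbf{h}_\rho[w]))\,]$. So
  there are points $w_\rho$ and $z_\rho$ with
  \[
    w_\rho \in \mathbf{h}_\rho[w], \qquad z_\rho \in \delta\,w_\rho,
    \qquad z \in \bar{\mathbf{h}}_\rho[f z_\rho].
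  \]
  If $z_\rho$ satisfied $\Bad$, then $A(f)$ and the conjuncts $q \to q$
  would give $z \models q$. Hence $z_\rho \not\models \Bad$. Let
  $Y_\rho = \bigwedge_j y_j^{\rho_j}$. By $A(w)$ and the formulas
  $A(h_j^{\rho_j})$, we have $w_\rho \models s_0 \wedge Y_\rho$.

  Now fix $l \in \{1,2\}$ and put $\sigma = \sigma^l$. By \eqref{cell}
  and Lemma~\ref{shuffle}(ii),
  $z_\rho \in \bar{\mathbf{g}}_\sigma[\,b(x_\sigma w_\rho)\,]$. Choose
  $v \in x_\sigma w_\rho$ with
  $z_\rho \in \bar{\mathbf{g}}_\sigma[b\,v]$. Then
  $v \models p_{\tau(\sigma)}$. By \eqref{cell} and
  Lemma~\ref{shuffle}(ii) again,
  \[
    v \in a(\mathbf{g}_\sigma[c\,w_\rho]).
  \]
  All points of $c\,w_\rho$ satisfy $e^l_m \wedge Y_\rho$. As $\sigma$
  is the $l$th half of $\rho$, multiplication on the left by
  $g_i^{\sigma_i}$ takes points satisfying $e^l_i \wedge Y_\rho$ to
  points satisfying $e^l_{i-1} \wedge Y_\rho$. Multiplication by $a$
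  preserves $e^l_0 \wedge Y_\rho$. Thus
  $v \models e^l_0 \wedge p_{\tau(\sigma)} \wedge Y_\rho$. By $A(b)$,
  all points of $b\,v$ satisfy $r^l_{\tau(\sigma)} \wedge Y_\rho$. The
  entries of $\bar{\mathbf{g}}_\sigma$ satisfy $K_y \wedge K_r$, so
  $z_\rho$ satisfies this formula too.

  Taking both values of $l$, we obtain
  \[
    z_\rho \models r^1_{\tau(\sigma^1)} \wedge r^2_{\tau(\sigma^2)}
    \wedge Y_\rho.
  \]
  Since $z_\rho \not\models \Bad$, the formula
  $\theta_{\tau(\sigma^1),\tau(\sigma^2)}$ is false at $z_\rho$. Being
  monotone, it is also false when exactly the variables $y_j^{\rho_j}$
  are true. So $\rho$ is not a
  $(\tau(\sigma^1),\tau(\sigma^2))$-violation, and $\tau$ is a tiling.
  Moreover, $z_\rho$ satisfies $Y_\rho$ but no formula
  $y_j^0 \wedge y_j^1$, so the $2^{2m}$ points $z_\rho$ are distinct.
\end{proof}

For the converse we use the semilattice frames of Urquhart
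\cite{Urq72}. Let $\mathfrak{S}_\Lambda$ be the frame whose points are
the subsets of $\Lambda$, with equality as the preorder,
$O = \{\varnothing\}$, and $RXYZ$ iff $Z = X \cup Y$. It is a
$\TWp$-frame, since union is associative and commutative.

\begin{lemma} \label{countermodel}
  If $T$ has a tiling, then $\varphi_T$ fails in a model on
  $\mathfrak{S}_\Lambda$.
\end{lemma}

\begin{proof}
  Let $\tau$ be a tiling. For a cell $\sigma$ and a pair $\rho$, put
  \[
    G_i(\sigma) = \{c\} \cup \{ g_\nu^{\sigma_\nu} \mid
       i < \nu \leqslant m \}, \qquad
    H_j(\rho) = \{w\} \cup \{ h_\nu^{\rho_\nu} \mid
       j < \nu \leqslant 2m \}.
  \]
  Note that $G_0(\sigma)$ determines $\sigma$ and $H_0(\rho)$
  determines $\rho$. Let $H$ consist of $w$ and all the letters
  $h_j^\varepsilon$. Let $q$ be true nowhere, and put
  \begin{align*}
    X \models u_i &\iff X = G_i(\sigma) \text{ for some } \sigma; \\
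    X \models s_j &\iff X = H_j(\rho) \text{ for some } \rho; \\
    X \models y_j^\varepsilon &\iff h_j^\varepsilon \in X; \\
    X \models e_i^l &\iff X \setminus \{a\} =
       G_i(\sigma^l) \cup H_0(\sigma^1\sigma^2)
       \text{ for some } \sigma^1, \sigma^2; \\
    X \models p_d &\iff X = \{a\} \cup G_0(\sigma) \cup H_0(\rho)
       \text{ for some } \sigma, \rho \text{ with } \tau(\sigma) = d; \\
    X \models r_d^l &\iff X \cap H = H_0(\sigma^1\sigma^2)
       \text{ for some } \sigma^1, \sigma^2 \text{ with }
       \tau(\sigma^l) = d.
  \end{align*}
  We claim that $\{\lambda\} \models A(\lambda)$ for every letter
  $\lambda$. Here $\{\lambda\} \models B \to C$ means that adding
  $\lambda$ to a set satisfying $B$ gives a set satisfying $C$.

  The formulas $K_y$ and $q \to q$ hold everywhere, and $K_r$ holds at
  $\{g_i^\varepsilon\}$ because $g_i^\varepsilon \notin H$. The other
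  conjuncts of $A(w)$, $A(h_j^\varepsilon)$ and $A(c)$, and the
  conjunct $u_i \to u_{i-1}$ of $A(g_i^\varepsilon)$, follow directly
  from the definitions of $G_i$ and $H_j$. If
  $X \models e_i^1 \wedge y_i^\varepsilon$, with witnesses
  $\sigma^1, \sigma^2$, then $\sigma^1_i = \varepsilon$, so
  $X \cup \{g_i^\varepsilon\} \models e_{i-1}^1$. The conjunct for
  $e_i^2$ is checked in the same way.

  Adding $a$ preserves $e_0^l$, and
  $\{a\} \cup G_0(\sigma) \models s_0 \to p_{\tau(\sigma)}$. Hence
  $\{a\} \models A(a)$. If $X \models e_0^l \wedge p_d$, then
  $X = \{a\} \cup G_0(\sigma^l) \cup H_0(\sigma^1\sigma^2)$ with
  $\tau(\sigma^l) = d$, so $X \cup \{b\} \models r_d^l$. Hence
  $\{b\} \models A(b)$.

  Lastly, if $X \models r_d^1 \wedge r_{d'}^2$, then
  $X \cap H = H_0(\rho)$ for a pair $\rho = \sigma^1\sigma^2$ with
  $\tau(\sigma^1) = d$ and $\tau(\sigma^2) = d'$. Of the variables
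  $y_j^\varepsilon$, exactly the $y_j^{\rho_j}$ hold at $X$. As $\tau$
  is a tiling, $X \not\models \theta_{d,d'}$. Thus $\Bad$ holds
  nowhere, and $\{f\} \models A(f)$.

  This proves the claim. If $\varnothing$ satisfied $\varphi_T$, then,
  adding $\lambda_1, \dots, \lambda_N$ in turn, we would get
  $\Lambda \models q$, which is false.
\end{proof}

By Theorem~\ref{completeness} and Lemma~\ref{soundness}, if $T$ has no
tiling, then $\varphi_T$ is a theorem of $\TWp$. Together with
Lemma~\ref{countermodel}, this gives the lower bound.

\begin{theorem} \label{lower bound}
  Let $L$ be a set of formulas that contains the theorems of $\TWp$ and
  whose positive members are valid in all models on the frames
  $\mathfrak{S}_\Lambda$. Then $L$ is \coNE-hard.
\end{theorem}

The positive theorems of $\mathbf{R}$ are those of its positive
axiomatization \cite{Mey73}, and these are valid in semilattice frames
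\cite{Urq72}. We therefore have the following.

\begin{corollary}
  Every logic between $\TWp$ and $\mathbf{R}$ is \coNE-hard.
\end{corollary}

By Lemma~\ref{conservative}, Theorem~\ref{lower bound} applies to
$\TWp$, $\TW$ and $\TWf$. Combining it with
Corollary~\ref{upper bound}, we arrive at the main result.

\begin{theorem} \label{main}
  Each of the logics $\TWp$, $\TW$ and $\TWf$ is \coNE-complete. So is
  the equational theory of $\TW$-algebras.
\end{theorem}

Exponential size is unavoidable in Theorem~\ref{small model}. If $T$
has a single tile, compatible with itself, then $\varphi_T$ is a
non-theorem of length polynomial in $k$, and by Lemma~\ref{soundness}
all its countermodels have at least $2^{4k}$ points.

\section{Related classes of residuated groupoids} \label{sec:brdg}

We now apply the same arguments to the algebras of \cite{SVA19}. A
\emph{$brdg$} is a bounded distributive lattice with operations
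$\circ$, $\backslash$ and $/$ for which $x \circ y \leqslant z$,
$y \leqslant x \backslash z$ and $x \leqslant z / y$ are equivalent. We
continue to write $y \to z$ for $z / y$. Terms are interpreted in
frames $\langle W, \leqslant, R \rangle$ satisfying (F1). The constants
$0$ and $1$ hold nowhere and everywhere, respectively, and
$y \models A \backslash B$ iff $z \models B$ whenever $Rxyz$ and
$x \models A$. The upward closed sets of such a frame form a $brdg$,
and every $brdg$ embeds into the one obtained from its frame of prime
filters; see \cite[Section~2]{SVA19}.

An inequality $s \leqslant s'$ is \emph{linear} if $s$ and $s'$ are
built by $\circ$ from the same variables, each occurring exactly once
on each side. Its \emph{frame condition} is
$s(x_1, \dots, x_r) \subseteq s'(x_1, \dots, x_r)$ for all points
$x_1, \dots, x_r$. We use the standard correspondence for structural
rules (see \cite[Chapter~11]{Res00}): the inequality holds in the
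algebra of any frame satisfying this condition, and the condition holds
in the frame of prime filters of any $brdg$ satisfying the inequality.

Fix a finite set $\mathcal{Q}$ of linear inequalities, and let
$BRDG^{\mathcal{Q}}$ be the class of $brdg$'s satisfying them. Read
each $s \leqslant s'$ in $\mathcal{Q}$ as a rule that rewrites
instances of $s$ to instances of $s'$ inside $\circ$-terms. We call
$\mathcal{Q}$ \emph{terminating} if there is no infinite rewriting
sequence. In that case, let $\ell(n)$ be the greatest length of a
rewriting sequence from a term with at most $n$ occurrences of $\circ$.
Rewriting only rebrackets and permutes variables, and no term can
recur, so $\ell(n) \leqslant 2^{O(n \log n)}$.

\begin{lemma} \label{brdg lem}
  Let $\mathcal{Q}$ be terminating, and suppose that
  $A_0 \leqslant B_0$ fails in $BRDG^{\mathcal{Q}}$. Let
  $n = |A_0| + |B_0| + 1$ and $N = n(\ell(n) + 1)$. Then
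  $A_0 \leqslant B_0$ fails in the algebra of a frame that satisfies
  the frame conditions of $\mathcal{Q}$ and has $2^{O(N \log N)}$
  points.
\end{lemma}

\begin{proof}
  We list the changes to Sections~\ref{sec:partial}
  and~\ref{sec:upper}. The symbols $^*$ and $\neg$ are now formal
  marks. Facts have the forms $\fact{x}{A}$, $\fact{x^*}{\neg A}$ and
  $[x;y,z^*]$, where $x,y,z$ are unstarred and $A$ is a subterm of
  $A_0$ or $B_0$. They are read as $x \models A$, $x \not\models A$ and
  $Rxyz$. The last two arguments of a ternary fact are no longer
  interchangeable.

  Delete (S2) and (S5), and let (C) also forbid $\fact{x}{0}$ and
  $\fact{x^*}{\neg 1}$. Add the mirror images of (S3) and (M1):
  \begin{itemize}
  \item if $[x;y,z^*]$ and $\fact{y}{A \backslash B}$, then
    $\fact{x^*}{\neg A}$ or $\fact{z}{B}$;
  \item if $\fact{y^*}{\neg(A \backslash B)}$, then there are $x, z$
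    with $[x;y,z^*]$, $\fact{x}{A}$ and $\fact{z^*}{\neg B}$.
  \end{itemize}
  Replace (M3) by one clause for each $s \leqslant s'$ in
  $\mathcal{Q}$: whenever ternary facts, one for each occurrence of
  $\circ$ in $s$, witness $z \in s(x_1, \dots, x_r)$, there are ternary
  facts witnessing $z \in s'(x_1, \dots, x_r)$.

  A set $\Gamma$ satisfying these conditions yields a model directly.
  Take the unstarred points, ordered by equality, put $Rxyz$ iff
  $[x;y,z^*] \in \Gamma$, and let
  $V(p) = \{ x \mid \fact{x}{p} \in \Gamma \}$. The frame conditions of
  $\mathcal{Q}$ hold by the clauses just introduced. Induction on terms
  shows that every unary fact of $\Gamma$ is true, each case being one
  of the conditions on $\Gamma$.

  We construct $\Gamma$ as in Section~\ref{sec:upper}, guided by a
  countermodel on a frame of prime filters. The initial facts are
  $\fact{r}{A_0}$ and $\fact{r^*}{\neg B_0}$, which have total weight
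  $n$. Ports, fact trees and weights are defined as before, but the
  rank changes. Each ternary node has exactly one starred port, and
  each edge uses exactly one starred port. Hence the ternary nodes of a
  fact tree, if there are any, form a rooted binary tree, which we read
  as a $\circ$-term with distinct variables. The rank of the fact tree
  is the greatest length of a rewriting sequence from this term, and is
  $0$ if there are no ternary nodes.

  In the proof of Lemma~\ref{undo}, the two mirror clauses are treated
  like (S3) and (M1). For the clause of $s \leqslant s'$, the trees $U$
  and $U'$ have the shapes of $s'$ and $s$. Termination forces
  $r \geqslant 3$, so every conclusion contains a fresh point, and
  partial copies of $U$ are completed as before. Both $U$ and $U'$ have
  $r - 1$ nodes, so replacing $U$ by $U'$ preserves the weight. The new
  term rewrites in one step to the old one, so the rank increases. Thus
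  Lemma~\ref{undo} holds.

  The argument of Lemma~\ref{history} now bounds histories by
  $n(\ell(n) + 1) = N$. The numbers of premises and conclusions of a
  step are bounded in terms of $\mathcal{Q}$, so every fact has a
  description of $O(N \log N)$ bits. The bound on the number of points
  follows.
\end{proof}

Guessing a countermodel gives upper bounds as before. For the
inequalities \eqref{BB}, consider the sum, over all subterms
$s_1 \circ s_2$ of a term, of the number of occurrences of $\circ$ in
$s_1$. Both rules decrease this sum, so $\ell(n) \leqslant n^2$.

For the lower bound, write $\varphi_T$ as $A(a) \to \psi$. Once a point
satisfying $A(a)$ but not $\psi$ has been found, the proof of
Lemma~\ref{soundness} uses only (F3) and (F4). Also,
$\mathfrak{S}_\Lambda$ satisfies the frame condition of every linear
inequality. So, if $\mathcal{Q}$ contains \eqref{BB}, then
$A(a) \leqslant \psi$ holds in $BRDG^{\mathcal{Q}}$ iff $T$ has no
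tiling. We have proved the following.

\begin{theorem} \label{brdg thm}
  Let $\mathcal{Q}$ be a finite terminating set of linear inequalities.
  The equational theory of $BRDG^{\mathcal{Q}}$ is in
  \textup{\textsf{co-2-NEXPTIME}}, and it is in \coNE{} if $\ell$ is
  bounded by a polynomial. If $\mathcal{Q}$ consists of the two
  inequalities \eqref{BB}, this theory is \coNE-complete.
\end{theorem}

\section{Discussion}

We end with some questions that our arguments leave unanswered.

The reduction of Section~\ref{sec:lower} uses both inequalities in
\eqref{BB}. For $brdg$'s satisfying just one of them,
Theorem~\ref{brdg thm} gives a \coNE{} upper bound, but we have not
proved a matching lower bound. Nor do we know whether the doubly
exponential bound in that theorem is attained by some terminating set
$\mathcal{Q}$.

The reduction also needs disjunction, in the formula $A(a)$, to choose
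the tiles. It therefore says nothing about the implicational and
implication-conjunction fragments of $\TW$.

Finally, we have determined the size of smallest countermodels only up
to a polynomial in the exponent. We do not know whether the exponent
$n^3 \log n$ in Theorem~\ref{small model} can be lowered.

\end{document}
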